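\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{RHproblem}[theorem]{RH problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Existence for the ``good'' Boussinesq equation on the half-line]{The ``good'' Boussinesq equation on the half-line: existence, blow-up, and the global relation}
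\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the initial and boundary values of Schwartz class solutions of the ``good'' Boussinesq equation on the half-line. To any data obeying the global relation we attach a vector Riemann-Hilbert problem, with no restriction on solitons or on the behavior at zero energy. This problem is uniquely solvable outside a compact set and produces a solution with the prescribed data. At each time, the exceptional set consists of finitely many double poles of the solution. A Schwartz class solution exists if and only if the global relation holds and this set is empty. An example shows that the second condition cannot be dropped.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35G31, 35Q15, 37K15, 35B44.}

\noindent{\small{\sc Keywords}: Initial-boundary value problem, global relation, Riemann-Hilbert problem, $\dbar$-problem, blow-up.}

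\section{Introduction}

Boussinesq's equation \cite{B1872} comes in two versions, which differ in the sign of the fourth-order term. The ``bad'' version is linearly ill-posed. The ``good'' version is linearly well-posed and describes a nonlinear string \cite{Z1974}. After a rescaling and the addition of a constant to $u$, it reads
\begin{equation}\label{gb}
u_{tt}+\tfrac43(u^2)_{xx}+\tfrac13u_{xxxx}=0.
\end{equation}

On the line, inverse scattering was developed in \cite{DTT} for the bad sign and in \cite{CL22} for \eqref{gb}, and long-time asymptotics were obtained in \cite{CLW}. Solutions of the good equation can blow up in finite time \cite{BZ,Sachs}. On the half-line, local well-posedness with two boundary conditions is proved for the unshifted equation in \cite{AM,CT,HM}. Fokas's unified transform \cite{F1997}, extended to $3\times3$ Lax pairs in \cite{L3x3}, was applied to the bad equation by Charlier \cite{C25} and to \eqref{gb} by Charlier and Lenells \cite{CL26}.

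The paper \cite{CL26} is our starting point. It treats the system
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t+\tfrac13u_{xxx}+\tfrac43(u^2)_x=0,
\end{equation}
which is obtained from \eqref{gb} by setting $v=-\int_x^\infty u_t\,dx'$. The domain is $\HH=\R_+\times[0,T]$, where $\R_+=[0,\infty)$ and $0<T<\infty$, and the data are
\begin{equation}\label{data}
\begin{gathered}
u(x,0)=u_0(x),\qquad v(x,0)=v_0(x),\\
u(0,t)=\tilde u_0(t),\quad u_x(0,t)=\tilde u_1(t),\quad u_{xx}(0,t)=\tilde u_2(t),\quad v(0,t)=\tilde v_0(t).
\end{gathered}
\end{equation}
The main result \cite[Theorem 2.6]{CL26} expresses $u$ and $v$ through a $3\times3$ Riemann-Hilbert (RH) problem under three hypotheses: a Schwartz class solution exists, there are no solitons, and the spectral functions behave generically at the origin. Since the data \eqref{data} are overdetermined, the first hypothesis is a strong restriction on them.

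We remove all three hypotheses. The results are as follows.
\begin{enumerate}[$-$]
\item Theorem \ref{directth} shows that the jump matrix of a vector RH problem, regular at the origin, is well defined for all data that satisfy the global relation.
\item Theorem \ref{mainth} constructs from this problem a solution of \eqref{sys}--\eqref{data} on all of $\HH$, apart from a compact set of double poles.
\item Theorem \ref{iffth} gives a necessary and sufficient condition for a Schwartz class solution to exist, identifies the blow-up time, and represents every such solution.
\end{enumerate}
For the nonlinear Schr\"odinger and modified KdV equations, the global relation is known to be sufficient for existence, under assumptions on the zeros of the spectral functions \cite{BFS,FIS}. Proposition \ref{exampleprop} shows that for \eqref{sys} it is not sufficient. To our knowledge, no existence theorem based on the global relation was previously available for this equation. As in \cite{BFS,CL26,FIS}, all boundary values enter the RH problem; we do not express two of them in terms of the others.

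Several of our tools come from earlier work. Enclosing spectral singularities in a large circle is an idea of Zhou \cite{Zhou}, and using an entire fundamental solution inside the circle is as in Bilman and Miller \cite{BM}. Outside the circle we use the eigenfunctions of \cite{CL26,L3x3}. The role of symmetry in the uniqueness of vector RH problems is known from KdV \cite{GT}. We use the $\dbar$-dressing method \cite{BZ,ZM} and nonanalytic extensions in the spirit of \cite{MM}. Our analysis of the poles is modeled on Segal and Wilson \cite{SW}. The main new step is Proposition \ref{betaprop}, which turns the global relation into a single basis of eigenfunctions that is smooth in the whole spectral plane. In this basis the RH problem becomes a compact integral equation whose kernel decays rapidly both in $x$ and in the spectral parameter.

\section{Main results}

Throughout, $u_0,v_0$ are real functions in the Schwartz class $\mathcal S(\R_+)$, and $\tilde u_0,\tilde u_1,\tilde u_2,\tilde v_0$ are real functions in $C^\infty([0,T])$. No compatibility between them is assumed.

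\subsection{The direct problem}

The system \eqref{sys} is the compatibility condition of
\begin{equation}\label{lax}
\psi_{xxx}+2u\psi_x+(u_x+v)\psi=\lambda\psi,\qquad \psi_t=\psi_{xx}+\tfrac43u\psi,\qquad \lambda=k^3.
\end{equation}
For $\Psi=(\psi,\psi_x,\psi_{xx})^T$, these equations become $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where
\[
U=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda-u_x-v&-2u&0\end{pmatrix},\qquad
V=\begin{pmatrix}\frac43u&0&1\\ \lambda+\frac13u_x-v&-\frac23u&0\\ \frac13u_{xx}-v_x&\lambda-\frac13u_x-v&-\frac23u\end{pmatrix}.
\]
Let $U_0(x,\lambda)$ be $U$ evaluated on the initial data. Let $V_0(t,\lambda)$ be $V$ evaluated on the boundary values, with $v_x$ replaced by $d\tilde u_0/dt$. Let $\Lambda$ be $U$ with $u=v=0$. Define $X(x,\lambda)$ and $Y(t,\lambda)$ by
\[
X_x=U_0X,\qquad Y_t=V_0Y,\qquad X(0,\lambda)=Y(0,\lambda)=I.
\]
Both are entire in $\lambda$ and have determinant $1$. With $\omega=e^{2\pi i/3}$ and $k_j=\omega^jk$, set
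\[
p(k)=(1,k,k^2)^T,\qquad q(k)=(k^2,k,1),\qquad P(k)=\big(p(k_0),p(k_1),p(k_2)\big).
\]
We use the closed sets
\[
\Omega_1=\{|\arg k|\ge\tfrac{2\pi}3\},\qquad \Omega_2=\{\tfrac\pi3\le|\arg k|\le\tfrac{2\pi}3\},\qquad \Omega_3=\{|\arg k|\le\tfrac\pi3\},
\]
each of which contains $0$. The Jost solutions are the column $f$ and the row $g$ defined by
\begin{equation}\label{volterra}
\begin{aligned}
f(x,k)&=e^{kx}p(k)-\int_x^\infty e^{(x-x')\Lambda}(U_0(x')-\Lambda)f(x',k)\,dx',&&k\in\Omega_1,\\
g(x,k)&=e^{-kx}q(k)+\int_x^\infty g(x',k)(U_0(x')-\Lambda)e^{(x'-x)\Lambda}\,dx',&&k\in\Omega_3.
\end{aligned}
\end{equation}
They satisfy $f_x=U_0f$ and $g_x=-gU_0$. We abbreviate $f(k)=f(0,k)$ and $g(k)=g(0,k)$. For a column $\xi(k)$ and a row $\eta(k)$, define
\[
\xi^{[t]}(k)=e^{-k^2t}\,Y(t,k^3)\xi(k),\qquad \eta^{[t]}(k)=e^{k^2t}\,\eta(k)Y(t,k^3)^{-1}.
\]

\subsubsection{The global relation}

\begin{definition}
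The data satisfy the \emph{global relation} if, for some $C$ and $N$,
\begin{equation}\label{GR}
|g^{[T]}(k)|\le C(1+|k|)^N,\qquad k\in\Omega_3.
\end{equation}
\end{definition}

This condition involves only the data. It is the growth estimate contained in the adjoint global relation of \cite[Section 3.4]{CL26}.

\subsubsection{Statement of the first theorem}

For $\pm\im k>0$, put $k'=\omega^{\pm1}k$ and $k''=\omega^{\mp1}k$. The cross product of two rows is regarded as a column, and vice versa. Set $h(k)=e^{-k^2T}q(k)Y(T,k^3)$ and
\[
\Delta_1(k)=h(k')f(k'),\qquad \Delta_2(k)=g(k)\big(h(k')\times q(k'')\big),\qquad \Delta_3(k)=g(k)p(k).
\]
Given $R>0$, define $b(k)=p(k)$ for $|k|<R$, and for $|k|>R$ define
\begin{equation}\label{bdef}
b(k)=\begin{cases}
f(k),&\frac{2\pi}3<|\arg k|\le\pi,\\[2pt]
(k-k')\,\big(g(k'')\times h(k')\big)/\Delta_1(k),&\frac\pi3<|\arg k|<\frac{2\pi}3,\\[2pt]
3k^2\,\big(h(k')\times q(k'')\big)/\Delta_2(k),&\frac\pi6<|\arg k|<\frac\pi3,\\[2pt]
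3k^2\,p(k)/\Delta_3(k),&|\arg k|<\frac\pi6.
\end{cases}
\end{equation}
Let $B(k)=(b(k_0),b(k_1),b(k_2))$. Let $\Sigma$ be the union of the circle $|k|=R$ and the twelve half-lines $\{|k|\ge R,\ \arg k\in\frac\pi6\mathbb Z\}$, with any orientation.

\begin{theorem}[Properties of $B$]\label{directth}
Suppose \eqref{GR} holds. Then there is an $R>0$ such that no $\Delta_j$ has a zero with $|k|\ge R$ in the closure of the sectors where it appears in \eqref{bdef}. For any such $R$, the matrix $B$ is analytic in $\C\setminus\Sigma$, extends continuously to the closure of each component, and satisfies $\det B=\det P$.
\end{theorem}

\subsection{The inverse problem}

\subsubsection{The RH problem for $m$}

Fix $R$ as in Theorem \ref{directth}. Set $\theta(k)=kx+k^2t$ and $\Theta=\diag(\theta(k_0),\theta(k_1),\theta(k_2))$.

\begin{RHproblem}\label{RH}
Find a scalar function $m(x,t,k)$ with the following properties:
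\begin{enumerate}[(a)]
\item $m$ is analytic for $k\in\C\setminus\Sigma$ and extends continuously to the closure of each component.
\item The row vector $n=(m(x,t,k_0),m(x,t,k_1),m(x,t,k_2))$ satisfies
\[
n_+=n_-\,e^{\Theta}B_-^{-1}B_+e^{-\Theta}\qquad\text{on }\Sigma.
\]
\item $m=1+O(k^{-1})$ uniformly as $k\to\infty$.
\end{enumerate}
\end{RHproblem}

Let $\PP$ be the set of $(x,t)\in\HH$ at which RH problem \ref{RH} does not have exactly one solution.

\subsubsection{Statement of the second and third theorems}

\begin{theorem}[Construction of the solution]\label{mainth}
Suppose \eqref{GR} holds.
\begin{enumerate}[$(i)$]
\item $\PP$ is a compact subset of $(0,\infty)\times(0,T]$ and does not depend on $R$.
\item On $\HH\setminus\PP$, the formulas
\begin{equation}\label{recover}
u=-\frac32\frac{\partial}{\partial x}\lim_{k\to-\infty}k(m-1),\qquad v=-\frac32\frac{\partial}{\partial t}\lim_{k\to-\infty}k(m-1)
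\end{equation}
define a smooth real solution of \eqref{sys} that satisfies all six conditions \eqref{data}. Every derivative of $u$ and $v$ is $O(x^{-N})$ as $x\to\infty$, for every $N$, uniformly in $t$.
\item For each $t$, only finitely many $x_0$ satisfy $(x_0,t)\in\PP$. For each of them there is an integer $\ell\ge1$ such that
\[
u(x,t)=-\frac{3\ell}{2(x-x_0)^2}+O(1),\qquad x\to x_0.
\]
\end{enumerate}
\end{theorem}

The limit in \eqref{recover} is taken along the negative real axis, across which $m$ turns out to be continuous. As in \cite{CL26}, a \emph{Schwartz class solution} is a smooth real solution of \eqref{sys}--\eqref{data} whose $x$-derivatives of all orders $\ge0$ decay faster than any power of $x$, uniformly in $t$.

\begin{theorem}[Characterization of the data]\label{iffth}
A Schwartz class solution on $\HH$ exists if and only if \eqref{GR} holds and $\PP=\emptyset$.

More precisely, suppose \eqref{GR} holds, and let $T_*=\inf\{t:(x,t)\in\PP\text{ for some }x\}\in(0,\infty]$. For $0<T'\le T$, a Schwartz class solution on $\R_+\times[0,T']$ exists if and only if $T'<T_*$. It is then unique and given by \eqref{recover}.
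\end{theorem}

In particular, every Schwartz class solution is recovered from the unique solution of RH problem \ref{RH}, whatever its spectral data. The global relation alone always gives existence for a short time, but not more:

\begin{proposition}\label{exampleprop}
Let $\tau=1+16e^{-x}\cos(t/\sqrt3)+16e^{-2x}$. The initial and boundary values of $u=\frac32\partial_x^2\log\tau$, $v=\frac32\partial_x\partial_t\log\tau$ satisfy \eqref{GR} for every $T$. If $T\ge2\pi/\sqrt3$, there is no Schwartz class solution on $\HH$ with these data.
\end{proposition}

When the denominators have no zeros, the circle can be dispensed with.

\begin{corollary}\label{cor}
Suppose \eqref{GR} holds and each $\Delta_j$ is nonzero on its closed sectors, origin included. Then Theorems \ref{mainth} and \ref{iffth} also hold with $R=0$, where $m$ is only required to be bounded at $k=0$.
\end{corollary}

\begin{remark}
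In the notation of \cite{CL26}, and up to constants and symmetries, $\Delta_1,\Delta_2,\Delta_3$ are $k^2(S^{-1}s)_{11}$, $k^3(s^A_{33}S^A_{11}-s^A_{13}S^A_{31})$, and $k^2s^A_{33}$. Thus Corollary \ref{cor} covers the setting of that paper. Uniqueness for the vector problem on twelve half-lines is left open in \cite[Remark 2.9]{CL26}. The corollary gives uniqueness among vectors with the rotational symmetry built into (b). We make no claim about vectors without this symmetry.
\end{remark}

\section{Spectral analysis}

\subsection{Preliminaries}

We will use the identities $(k-k_1)(k-k_2)=3k^2$,
\[
q(k_i)p(k_j)=3k_i^2\delta_{ij},\qquad p(k_1)\times p(k_2)=(k_2-k_1)q(k),\qquad q(k_1)\times q(k_2)=(k_1-k_2)p(k),
\]
and, for columns $\xi,\tilde\xi$ and rows $\eta,\tilde\eta$,
\begin{equation}\label{triple}
\eta\times(\xi\times\tilde\xi)=(\eta\tilde\xi)\xi-(\eta\xi)\tilde\xi,\qquad \xi\times(\eta\times\tilde\eta)=(\tilde\eta\xi)\eta-(\eta\xi)\tilde\eta.
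\end{equation}
Since $\det Y=1$ and $\sum k_j^2=0$, we have
\begin{equation}\label{rules}
\begin{aligned}
\eta^{[t]}(k_i)\xi^{[t]}(k_j)&=e^{(k_i^2-k_j^2)t}\eta(k_i)\xi(k_j),\\
\xi^{[t]}(k_1)\times\tilde\xi^{[t]}(k_2)&=e^{k^2t}\big(\xi(k_1)\times\tilde\xi(k_2)\big)Y^{-1},\\
\eta^{[t]}(k_1)\times\tilde\eta^{[t]}(k_2)&=e^{-k^2t}\,Y\big(\eta(k_1)\times\tilde\eta(k_2)\big).
\end{aligned}
\end{equation}

If $k^3\notin\R$, then each $\Omega_i$ contains exactly one of $k_0,k_1,k_2$, and the real part of this root increases with $i$. For $k$ in $\Omega_1$, $\Omega_2$, $\Omega_3$, the pair $(k',k'')$ lies in $\Omega_2\times\Omega_3$, $\Omega_1\times\Omega_3$, $\Omega_1\times\Omega_2$, respectively. The root in $\Omega_2$ minimizes $\re k_j^2$. If $|\arg k|\le\frac\pi6$, then $k$ maximizes $\re k_j^2$. If $\frac\pi6\le|\arg k|\le\frac\pi3$, then $\re k''^2\le\re k^2\le\re k'^2$.

We write $\xi\approx p$ if each entry of $\xi$ equals the corresponding entry of $p$ times $1+O(k^{-1})$ as $k\to\infty$. Equivalently, $P^{-1}\xi=e_0+O(k^{-1})$, where $e_0=(1,0,0)^T$. The relation $\eta\approx q$ is defined in the same way. Together they imply $\eta(k_i)\xi(k_j)=3k_i^2(\delta_{ij}+O(k^{-1}))$.

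Smooth functions of $k$ need not be analytic, and smoothness on a closed sector means that all derivatives are continuous up to the boundary and the vertex. We write $F\sim0$ if $F$ and all its derivatives in $k,\bar k$ are $O(k^{-N})$ as $k\to\infty$ for every $N$. By Borel's lemma, a formal series $\hat F=\sum_{n\ge n_0}F_nk^{-n}$ has a \emph{Borel sum} $F^B$, meaning that $k^{n_0}F^B$ is smooth in $1/k$ near $0$ with Taylor series $k^{n_0}\hat F$. We write $F\sim\hat F$ if $F-F^B\sim0$. These relations are always uniform in $t\in[0,T]$. They respect sums, products, rotations of $k$, and division by a series with nonvanishing leading coefficient. The relation $F\sim0$ is also preserved under multiplication by a \emph{tempered} function, that is, one whose derivatives of all orders $\ge0$ grow at most polynomially.

A function is \emph{flat} on a set if it vanishes there with all its derivatives. We need two facts about a smooth function $F$ on a closed sector of opening less than $2\pi$.
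\begin{enumerate}[(F1)]
\item If $F$ vanishes on a boundary ray and $\dbar F$ is flat there, then $F$ is flat there. Indeed, the normal derivative is a combination of the tangential derivative and $\dbar$.
\item $F$ has a smooth extension to $\C$. If $F\sim0$, the extension can be chosen $\sim0$. This is Whitney's extension theorem \cite{W}, applied on the Riemann sphere in the second case.
\end{enumerate}

\subsection{The eigenfunctions}

The results of this subsection do not use \eqref{GR}.

\begin{lemma}[Jost solutions]\label{jost}
\begin{enumerate}[$(a)$]
\item $f(k)$ and $g(k)$ are smooth and nonzero on $\Omega_1$ and $\Omega_3$, analytic in the interiors, and invariant under $F(k)\mapsto\overline{F(\bar k)}$. For $k\neq0$, $f$ and $g$ are the only solutions of their differential equations with $e^{-kx}f\to p$ and $e^{kx}g\to q$ as $x\to\infty$.
\item $e^{-kx}f(x,k)\approx p$ and $e^{kx}g(x,k)\approx q$. There are formal series with $f\sim\hat f$ and $g\sim\hat g$.
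\item We have $g(k_i)f(k_j)=0$ whenever $i\ne j$, $k_i\in\Omega_3$, and $k_j\in\Omega_1$. Moreover,
\begin{equation}\label{rayid}
\begin{aligned}
f(k_1)\times f(k_2)&=(k_2-k_1)g(k),&&k\ge0,\\
g(k_1)\times g(k_2)&=(k_1-k_2)f(k),&&k\le0.
\end{aligned}
\end{equation}
\item The series $\hat f,\hat g$ satisfy both identities \eqref{rayid}, and $\hat g(k_i)\hat f(k_j)=3k_i^2\delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts $(a)$ and $(b)$ are standard Volterra theory, see \cite[Section 3]{CL22}; we recall the argument for $f$. The equation for $e^{-kx}f$ has the kernel $e^{(x-x')(\Lambda-k)}$ with $x\le x'$, and the eigenvalues $k_j-k$ of $\Lambda-k$ have nonnegative real parts. For $k$ in a bounded subset of $\Omega_1$, the kernel and each of its $k$-derivatives therefore grow at most polynomially in $x'-x$. The rapid decay of $U_0-\Lambda$ absorbs this growth, so the Neumann series converges and can be differentiated. For $k\ne0$ the kernel is bounded, so any solution with the stated limit satisfies \eqref{volterra}. This gives $(a)$.

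After conjugation by $P$, the kernel is diagonal and bounded by $1$, and $U_0-\Lambda$ becomes a polynomial in $1/k$ with Schwartz coefficients and no constant term. There is a formal solution $e_0+\sum_{n\geq1}\nu_n(x)k^{-n}$ with Schwartz coefficients. Its truncations solve the equation up to arbitrarily high powers of $1/k$, and the same Neumann series bounds the remainders and their $k$-derivatives. This gives $(b)$.

The product $g(x,k_i)f(x,k_j)$ is independent of $x$ and tends to $0$ as $x\to\infty$ if $k\neq0$. As $U_0$ is traceless, the cross product of two solutions solves the adjoint equation, and conversely. So \eqref{rayid} follows from the uniqueness in $(a)$. The case $k=0$ follows by continuity.

Letting $k\to\pm\infty$ in \eqref{rayid} gives the same identities for $\hat f,\hat g$. Formal identities remain true when $k$ is rotated, and hence $\hat g(k_i)\hat f(k_j)=0$ for $i\neq j$. Finally, \eqref{triple} gives
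\[
\big(\hat g(k)\hat f(k)\big)\hat f(k_1)=\hat g(k)\times\big(\hat f(k_1)\times\hat f(k)\big)=(k-k_1)\,\hat g(k)\times\hat g(k_2)=3k^2\hat f(k_1).\qedhere
\]
\end{proof}

The next lemma is a version of Birkhoff's theorem \cite{Birk}. By giving up analyticity in $k$, we obtain one solution that is valid in all directions.

\begin{lemma}\label{birk}
Let $(A,\kappa)$ be $(U_0,1)$ or $(V_0,2)$, and let $s\in[0,L]$, where $L>0$ is arbitrary in the first case and $L=T$ in the second. There is a formal series $\hat y(s,k)\approx p(k)$, with coefficients smooth in $s$, such that $e^{k^\kappa s}\hat y$ formally solves $\partial_s\Psi=A\Psi$. For every such series there is a function $y(s,k)\sim\hat y(s,k)$, smooth for all large $|k|$, such that $e^{k^\kappa s}y$ is an exact solution.
\end{lemma}

\begin{proof}
Let $D=\diag(k_j^\kappa)$. Then $P^{-1}AP-D$ is a polynomial in $1/k$ whose constant term has zero diagonal. Write $P^{-1}\hat y=e_0+\sum_{n\ge1}\nu_n(s)k^{-n}$. The last two entries of $\nu_n$ are determined algebraically by the earlier coefficients, and the first entry is then found by an integration.

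Let $y^B$ be a Borel sum that is also smooth in $s$, and let $\YY^B=(y^B(s,k_j))_{j=0}^2$. Then $\partial_s\YY^B=A\YY^B-\YY^B(D+E)$ with $E\sim0$. The function $y=\YY^B(e_0+\delta)$ has the required properties if $\delta\sim0$ and
\[
\partial_s\delta=(D-k^\kappa)\delta+E(e_0+\delta).
\]
The operator
\[
(G_\zeta F)(s)=\frac{1}{1+|e^{\zeta L}|^2}\bigg(\int_0^se^{\zeta(s-s')}F(s')\,ds'-|e^{\zeta L}|^2\int_s^Le^{\zeta(s-s')}F(s')\,ds'\bigg)
\]
is a right inverse of $\partial_s-\zeta$. Its kernel is bounded by $1$ for all $\zeta\in\C$, and the derivatives of the kernel in $\zeta,\bar\zeta$ are bounded as well. With $G=\diag(G_{k_j^\kappa-k^\kappa})$, we may therefore take $\delta=(I-GE)^{-1}GEe_0$ for large $|k|$.
\end{proof}

\begin{definition}
A column-valued function $\xi(k)$ is \emph{adapted} if
\begin{align}
\xi(k)&=f(k),&&k\in\Omega_1,\label{A1}\\
f(k')\times\xi(k)&=(k-k')g(k''),&&k\in\Omega_2,\label{A2}\\
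g(k)\xi(k)&=3k^2,&&k\in\Omega_3.\label{A3}
\end{align}
\end{definition}

These conditions and Lemma \ref{jost}$(c)$ imply
\begin{equation}\label{adapted}
g(k)\xi(k_j)=3k^2\delta_{0j}\quad(k\in\Omega_3),\qquad \det\big(\xi(k_0),\xi(k_1),\xi(k_2)\big)=\det P(k).
\end{equation}
For the determinant, use \eqref{A2} and then \eqref{A3}, and compare with the same computation for $p$ and $q$.

\begin{lemma}\label{xprop}
If $\xi$ is adapted and $\xi\approx p$, then $e^{-kx}X(x,k^3)\xi(k)\approx p(k)$ for each $x\ge0$.
\end{lemma}

\begin{proof}
On $\Omega_1$ this is Lemma \ref{jost}$(b)$. Elsewhere, take $y$ from Lemma \ref{birk} with $A=U_0$ and $L>x$. Then
\[
e^{-kx}X\xi=\sum_jc_je^{(k_j-k)x}y(x,k_j),\qquad c_j=\delta_{0j}+O(k^{-1}).
\]
On $\Omega_3$ all the exponentials are bounded. On $\Omega_2$ only the one with $k_j=k''$ can be large. But the left side is annihilated by $e^{k''x}g(x,k'')\approx q(k'')$, by \eqref{adapted}. Hence the coefficient of $y(x,k'')$ is $O(k^{-1})$ too.
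\end{proof}

\subsection{Consequences of the global relation}

For the rest of this section, assume \eqref{GR}. We apply Lemma \ref{birk} with $A=V_0$ and write $\YY(t,k)=(y(t,k_j))_{j=0}^2$, so that
\begin{equation}\label{Yrep}
Y(t,k^3)=\YY(t,k)\diag(e^{k_j^2t})\YY(0,k)^{-1}.
\end{equation}

\begin{proposition}\label{GRprop}
The series $\hat y$ can be chosen so that $\hat y(0,k)=\hat f(k)$. With this choice,
\begin{align*}
f^{[t]}(k)&\sim\hat y(t,k)&&\text{on }\Omega_1,\\
g^{[t]}(k)&\sim\hat z(t,k):=\frac{\hat y(t,k_1)\times\hat y(t,k_2)}{k_2-k_1}&&\text{on }\Omega_3.
\end{align*}
\end{proposition}

\begin{proof}
Let $a_j(k)=g(k)y(0,k_j)$. By \eqref{Yrep},
\begin{equation}\label{aj}
g^{[t]}(k)\,y(t,k_j)=a_j(k)e^{(k^2-k_j^2)t},\qquad j=0,1,2.
\end{equation}
Take $t=T$ and $k>0$. Then \eqref{GR} shows that $a_1$ and $a_2$ are exponentially small. Hence $\hat g(k)\hat y(0,k_j)=0$ for $j=1,2$. After rotating $k$, we see that $\hat y(0,k)$ is annihilated by $\hat g(k_1)$ and $\hat g(k_2)$. By Lemma \ref{jost}$(d)$, it equals $\hat f(k)$ times a scalar series $1+O(k^{-1})$. We divide $\hat y$ by this series and choose $y$ accordingly.

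Now $a_j\sim3k^2\delta_{0j}$ on $\Omega_3$. Also $\hat z(t,k)\hat y(t,k_j)=3k^2\delta_{0j}$, because this holds at $t=0$ and the formal determinant $\det(\hat y(t,k_j))_j$ is independent of $t$. On the rays $\arg k=\pm\frac\pi3$ we have $\re(k^2-k_j^2)\le0$ for all $j$. So \eqref{aj} shows that $g^{[t]}$ has the expansion $\hat z$ along these two rays, together with all its derivatives.

We extend this to the interior of $\Omega_3$. The right side of \eqref{aj} is polynomially bounded on $\Omega_3$ for $t=0$ and for $t=T$, and therefore for all $t\in[0,T]$. Hence the analytic function $g^{[t]}$ is polynomially bounded on $\Omega_3$. Each derivative $\partial_k^ng^{[t]}$ is $O(e^{C|k|^2})$ by \eqref{aj}. It is polynomially bounded on the two boundary rays, and also on $\arg k=0$ by Cauchy's estimate. Since $\frac\pi3<\frac\pi2$, the Phragm\'en-Lindel\"of principle in the two halves of $\Omega_3$ shows that it is polynomially bounded on $\Omega_3$. Apply the principle once more, to $k^N\partial_k^n(g^{[t]}-\hat z_M)$ for large $|k|$, where $\hat z_M$ is a sufficiently long truncation of $\hat z$. This gives $g^{[t]}\sim\hat z$, uniformly in $t$.

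On each closed half of $\Omega_1$, write $f^{[t]}(k)=C\,y(t,k)+C'y(t,k')+C''y(t,k'')$. At $t=0$ we have $(C,C',C'')\sim(1,0,0)$. The coefficient $C$ is independent of $t$, and $C'$ evolves by the factor $e^{(k'^2-k^2)t}$, which is tempered because $k'\in\Omega_2$. So $C\sim1$ and $C'\sim0$ for all $t$. Finally, $g^{[t]}(k'')f^{[t]}(k)=0$ by \eqref{rules} and Lemma \ref{jost}$(c)$. Since $g^{[t]}\sim\hat z$, this gives $C''\sim0$.
\end{proof}

\subsection{A smooth basis of eigenfunctions}

\begin{proposition}\label{betaprop}
There is an adapted function $\beta\in C^\infty(\C;\C^3)$ with $\beta^{[t]}\sim\hat y(t,k)$ on $\C$.
\end{proposition}

\begin{proof}
Call a smooth column $\xi$ on a closed sector \emph{admissible} if $\xi^{[t]}\sim\hat y$ there. By Proposition \ref{GRprop}, $f$ is admissible on $\Omega_1$.

\emph{Step 1: admissible functions have admissible extensions to $\C$.} For large $k$, write $\xi=y(0,k)+\sum_jc_jy(0,k_j)$, and put $\zeta_j=k_j^2-k^2$. By \eqref{Yrep}, admissibility means that $c_je^{\zeta_jt}\sim0$ for $t\in[0,T]$. Let $w_j=(1+|e^{\zeta_jT}|^2)^{1/2}$. The functions $e^{\zeta_jt}/w_j$ and their conjugates are tempered, and
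\[
w_j=1/w_j+e^{\zeta_jT}\,\overline{e^{\zeta_jT}}/w_j.
\]
So admissibility is equivalent to $c_jw_j\sim0$. Use (F2) to extend $c_jw_j$ for large $k$ and $\xi$ for bounded $k$, and join the two extensions with a radial cutoff.

\emph{Step 2: construction on $\Omega_2$.} Let $\tilde f$ be an admissible extension of $f$, and put
\[
\sigma(k)=(k-k')g(k'')-f(k')\times\tilde f(k),\qquad k\in\Omega_2.
\]
On the rays $|\arg k|=\frac{2\pi}3$, $\sigma$ vanishes by \eqref{rayid}, and $\dbar\sigma=-f(k')\times\dbar\tilde f$ is flat. By (F1), $\sigma$ is flat on these rays, including the origin. Note also that $\sigma(k)f(k')=0$.

Choose a smooth row $\eta$ on $\Omega_1$ with $\eta f=1$ that, for large $k$, is a scalar multiple of $y(0,k_1)\times y(0,k_2)$. Such a row is obtained by joining this multiple to $\bar f^{\,T}/|f|^2$ with a radial cutoff. By \eqref{rules}, $\eta^{[t]}$ is tempered. Define
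\[
\beta=f\ \text{ on }\Omega_1,\qquad \beta(k)=\tilde f(k)+\sigma(k)\times\eta(k')\ \text{ on }\Omega_2.
\]
Then $\beta$ is smooth on $\Omega_1\cup\Omega_2$ and satisfies \eqref{A2} by \eqref{triple}. It is admissible because, by \eqref{rules} and Proposition \ref{GRprop},
\[
\beta^{[t]}(k)-\tilde f^{[t]}(k)=\big((k-k')g^{[t]}(k'')-f^{[t]}(k')\times\tilde f^{[t]}(k)\big)\times\eta^{[t]}(k')\sim0.
\]

\emph{Step 3: construction on $\Omega_3$.} Let $\tilde\beta$ be an admissible extension of the function from Step 2, and let $\tilde g$ be any smooth extension of $g$. We claim that $\epsilon=3k^2-\tilde g\tilde\beta$ is flat on the rays $|\arg k|=\frac\pi3$. It suffices to check this from the side of $\Omega_2$. By Lemma \ref{jost}$(c)$ and (F1), the functions $\tilde g(k)f(k')$ and $\tilde g(k)\times g(k'')-(k-k'')f(k')$ on $\Omega_2$ are flat on these rays. Modulo flat functions, \eqref{triple} and \eqref{A2} therefore give
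\[
(\tilde g\tilde\beta)f(k')=\tilde g\times\big(f(k')\times\tilde\beta\big)=(k-k')\,\tilde g\times g(k'')=3k^2f(k').
\]
Since $f$ has no zeros, the claim follows.

On $\Omega_3$ we have $\epsilon\sim0$ by Lemma \ref{jost}$(d)$. As in Step 2, choose a smooth column $\xi$ on $\Omega_3$ with $g\xi=1$ that is a scalar multiple of $y(0,k)$ for large $k$. Set $\beta=\tilde\beta+\epsilon\xi$ on $\Omega_3$. Then $\beta$ is smooth on $\C$, admissible, and satisfies \eqref{A3}.
\end{proof}

Fix such a $\beta$ and let $\BB=(\beta(k_0),\beta(k_1),\beta(k_2))$. By \eqref{adapted}, $\det\BB$ is a nonzero multiple of $k^3$. The cross product of two columns of $\BB$ vanishes at $k=0$, so
\begin{equation}\label{Binv}
\BB^{-1}=O(k^{-2}),\qquad k\to0.
\end{equation}

\begin{lemma}\label{rholemma}
There are smooth functions $\rho_1,\rho_2$ on $\C$ such that
\begin{equation}\label{dbarbeta}
\dbar\beta(k)=\rho_1(k)\beta(k_1)+\rho_2(k)\beta(k_2).
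\end{equation}
The functions $r_j(x,t,k)=\rho_j(k)e^{\theta(k_j)-\theta(k)}$ satisfy, for all $a,c,N\ge0$,
\begin{equation}\label{rbound}
|\partial_x^a\partial_t^cr_j|\le C(1+x)^{-N}(1+|k|)^{-N},\qquad (x,t)\in\HH,\ k\in\C.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\rho_0,\rho_1,\rho_2)^T=\BB^{-1}\dbar\beta$. The smooth function $\dbar\beta$ vanishes on $\Omega_1$, so it is flat at $0$. Hence the $\rho_j$ are smooth on $\C$. Applying $\dbar$ to \eqref{A2} shows that $\dbar\beta$ is a multiple of $\beta(k')$ on $\Omega_2$. Applying it to \eqref{A3} and using \eqref{adapted} shows that $\dbar\beta$ is a combination of $\beta(k')$ and $\beta(k'')$ on $\Omega_3$. Thus $\rho_0=0$, and for $j=1,2$ the function $\rho_j$ vanishes on the half-plane $d:=\re(k-k_j)\le0$.

Since $\dbar\beta^{[t]}=\sum_j\rho_je^{(k_j^2-k^2)t}\beta^{[t]}(k_j)$ and $\dbar\beta^{[t]}\sim0$, the function $\rho_je^{(k_j^2-k^2)t}$ is Schwartz in $k$, uniformly in $t$. By Taylor's formula it is $O(d^{2N})$ for $d>0$. It is also $O((1+|k|)^{-2N})$, and hence $O(d^N(1+|k|)^{-N})$. Now use $d^Ne^{-dx}\le C_Nx^{-N}$. Derivatives in $x$ and $t$ only contribute powers of $k$.
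\end{proof}

\subsection{Proof of Theorem \ref{directth}}

Wherever the denominators in \eqref{bdef} are nonzero, $b$ satisfies \eqref{A1}--\eqref{A3}; for \eqref{A2}, use \eqref{triple} and $g(k'')f(k')=0$. Hence $\det B=\det P$ by \eqref{adapted}. The analyticity and continuity of $B$ follow from Lemma \ref{jost}. The existence of $R$ is part of the next lemma, which completes the proof.

\begin{lemma}\label{compare}
For large $|k|$, the $\Delta_j$ are nonzero on their closed sectors, and
\[
b(k)=\beta(k)+c_1(k)\beta(k_1)+c_2(k)\beta(k_2),\qquad c_j(k)e^{\theta(k_j)-\theta(k)}=O(k^{-1}),
\]
uniformly for $(x,t)\in\HH$. On $\Omega_1$ we have $b=\beta$.
\end{lemma}

\begin{proof}
The general solution of \eqref{A2} or \eqref{A3} is $\beta(k)+c'\beta(k')+c''\beta(k'')$, with $c''=0$ in the case of \eqref{A2}. Only roots with real part at most $\re k$ occur, so the $x$-dependent exponentials are bounded by $1$. Put $E'=e^{(k'^2-k^2)T}$ and $E''=e^{(k''^2-k^2)T}$. Since $h^{[T]}=q$ and $\beta^{[T]}\approx p$, \eqref{rules} shows that the equation $h(k')b=0$ reads
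\begin{equation}\label{hb}
c'E'\,(1+O(k^{-1}))+c''E''\,O(k^{-1})=O(k^{-1}).
\end{equation}

On $\Omega_2$ we have $\Delta_1=q(k')f^{[T]}(k')=3k'^2(1+O(k^{-1}))\neq0$. Here $h(k')b=0$ and $c''=0$, so $c'E'=O(k^{-1})$. This suffices, because $|e^{(k'^2-k^2)t}|\le|E'|$.

For $\frac\pi6\le|\arg k|\le\frac\pi3$, the vector $b$ is defined by the linear system $g(k)b=3k^2$, $h(k')b=0$, $q(k'')b=0$, whose determinant is $\Delta_2$. The last equation reads $c''(1+O(k^{-1}))+c'O(k^{-1})=O(k^{-1})$. Since $|E''|\le1\le|E'|$, this equation and \eqref{hb} form a system for $(c'E',c'')$ with matrix $I+O(k^{-1})$. Hence $\Delta_2\ne0$, and both $c'E'$ and $c''$ are $O(k^{-1})$. This again suffices.

For $|\arg k|\le\frac\pi6$ we have $\Delta_3=3k^2(1+O(k^{-1}))$ and $b\approx p$. So $c_j=O(k^{-1})$, and all the exponentials are bounded by $1$.
\end{proof}

\section{The function $m$}

Unless stated otherwise, \eqref{GR} is assumed in this section.

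\subsection{Reduction to an integral equation}

Consider the equation
\begin{equation}\label{dbar}
\dbar\mu(k)=r_1(x,t,k)\mu(k_1)+r_2(x,t,k)\mu(k_2)
\end{equation}
for continuous $\mu$, in the sense of distributions. Equivalently, $\psi=e^\theta\mu$ solves the scalar version of \eqref{dbarbeta}, whose coefficients do not depend on $x$ and $t$.

\begin{lemma}\label{entire}
A function $m$ satisfies (a) and (b) of RH problem \ref{RH} if and only if $m=e^{-\theta}\phi(k^3)b(k)$ for an entire row vector $\phi$. A continuous function $\mu$ solves \eqref{dbar} if and only if $\mu=e^{-\theta}\phi(k^3)\beta(k)$ for an entire row vector $\phi$. For the same $\phi$, we have $m=1+O(k^{-1})$ if and only if $\mu=1+O(k^{-1})$.
\end{lemma}

\begin{proof}
The ``if'' parts of the first two statements are immediate. Given $m$, the row $ne^\Theta B^{-1}$ has no jumps and is invariant under $k\mapsto\omega k$. It is therefore an analytic function of $\lambda\ne0$. It is $O(k^{-2})=o(\lambda^{-1})$ at the origin, so the singularity is removable.

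Given $\mu$, the row $(\mu(k_j))_je^\Theta$ solves the same linear $\dbar$-system as the rows of $\BB$. So $(\mu(k_j))_je^\Theta\BB^{-1}$ is analytic for $k\neq0$, and we conclude in the same way using \eqref{Binv}. Finally, $n=(\mu(k_j))_j\,(I+O(k^{-1}))$ by Lemma \ref{compare}.
\end{proof}

For continuous $\mu$ of polynomial growth, define
\[
(K\mu)(k)=\frac1\pi\int_\C\frac{F(\zeta)}{k-\zeta}\,dA(\zeta),\qquad F(\zeta)=\sum_{j=1}^2r_j(x,t,\zeta)\mu(\omega^j\zeta).
\]
By Liouville's theorem, such a $\mu$ solves \eqref{dbar} if and only if $\mu-K\mu$ is a polynomial. By \eqref{rbound}, $K\mu$ is H\"older continuous and, for every $M$,
\begin{equation}\label{expansion}
K\mu=\sum_{n=1}^Mk^{-n}\,\frac1\pi\int_\C\zeta^{n-1}F(\zeta)\,dA(\zeta)+O(k^{-M-1}),\qquad k\to\infty.
\end{equation}
Let $C_0$ be the space of continuous functions on $\C$ that vanish at infinity. By the Arzel\`a-Ascoli theorem, $K$ is compact on $C_0$. By \eqref{rbound}, $K$ and $K1$ depend smoothly on $(x,t)\in\HH$ in norm, and all their derivatives of order $\geq0$ decay rapidly as $x\to\infty$.

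By Lemma \ref{entire}, RH problem \ref{RH} is equivalent to $(I-K)(\mu-1)=K1$ in $C_0$. The Fredholm alternative gives
\begin{equation}\label{Pchar}
\PP=\{(x,t)\in\HH:\ker(I-K)\ne0\}.
\end{equation}
Thus $\PP$ is closed, bounded, and independent of $R$. Off $\PP$, the solution has an expansion
\[
\mu=1+\mu_1(x,t)k^{-1}+\mu_2(x,t)k^{-2}+\cdots
\]
that can be differentiated in $x$ and $t$. The $\mu_n$ are smooth and decay rapidly as $x\to\infty$ together with their derivatives. Since $m=\mu$ on $\Omega_1$ for $|k|>R$, the formulas \eqref{recover} say that
\begin{equation}\label{uv}
u=-\tfrac32\partial_x\mu_1,\qquad v=-\tfrac32\partial_t\mu_1.
\end{equation}

\subsection{The Lax pair and the data}

From now on, $\psi=e^\theta\mu$ denotes the normalized solution on $\HH\setminus\PP$. Letting $k\to\infty$ shows that, for $a_0,a_1$ independent of $k$,
\begin{equation}\label{indep}
a_1\psi_x+a_0\psi=0\ \text{ for all }k\quad\Longrightarrow\quad a_1=a_0=0.
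\end{equation}

\begin{lemma}\label{dress}
On $\HH\setminus\PP$, the functions \eqref{uv} are real and solve \eqref{sys}, and $\psi$ solves \eqref{lax}.
\end{lemma}

\begin{proof}
Since $\overline{b(\bar k)}=b(k)$, Lemma \ref{entire} and uniqueness give $\overline{m(\bar k)}=m(k)$. So $\mu_1$ is real.

The operators $\partial_x$, $\partial_t$, and multiplication by $k^3$ preserve the $\dbar$-equation for $\psi$. The function
\[
e^{-\theta}(\psi_t-\psi_{xx}-\tfrac43u\psi)=\mu_t-2k\mu_x-\mu_{xx}-\tfrac43u\mu
\]
therefore solves \eqref{dbar}. It is $O(k^{-1})$ by \eqref{uv}, so it vanishes by \eqref{Pchar}. Its coefficient of $k^{-1}$ gives $3\mu_{2x}+2u\mu_1=\frac32(\mu_{1t}-\mu_{1xx})$. Hence
\begin{multline*}
e^{-\theta}\big(\psi_{xxx}+2u\psi_x+(u_x+v-k^3)\psi\big)\\
=(3\mu_{1x}+2u)k+(3\mu_{2x}+3\mu_{1xx}+2u\mu_1+u_x+v)+O(k^{-1})=O(k^{-1}),
\end{multline*}
and this function vanishes for the same reason. Cross-differentiating the two equations \eqref{lax} gives
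\[
2(u_t-v_x)\psi_x+\big((u_t-v_x)_x+v_t+\tfrac13u_{xxx}+\tfrac43(u^2)_x\big)\psi=0,
\]
so \eqref{sys} follows from \eqref{indep}.
\end{proof}

\begin{lemma}\label{criterion}
Fix $(x,t)\in\HH$. Suppose $\Phi(\lambda)$ is an entire matrix with $\det\Phi=1$ and $e^{-\theta}\Phi(k^3)\beta(k)\approx p(k)$. Then $(x,t)\notin\PP$, and $\psi$ is the first entry of $\Phi\beta$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Phi\BB e^{-\Theta}=P(I+O(k^{-1}))$. Let $\nu\in\ker(I-K)$. Then $\nu=O(k^{-1})$, and $\nu=e^{-\theta}\phi\beta$ with $\phi$ entire. The entire function
\[
\phi\Phi^{-1}=(\nu(k_j))_j\,(I+O(k^{-1}))P^{-1}
\]
is $O(k^{-1})$, so $\nu=0$. The first entry of $e^{-\theta}\Phi\beta$ solves \eqref{dbar} and is $1+O(k^{-1})$, so it equals $\mu$.
\end{proof}

\begin{lemma}\label{traces}
The set $\PP$ meets neither $\{t=0\}$ nor $\{x=0\}$, and $u,v$ satisfy \eqref{data}.
\end{lemma}

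\begin{proof}
At $t=0$, Lemma \ref{xprop} shows that Lemma \ref{criterion} applies with $\Phi=X(x,\lambda)$. So $\psi(x,0,k)$ solves the first equation in \eqref{lax} both with the coefficients $u,v$ and with the coefficients $u_0,v_0$. By \eqref{indep}, they agree.

At $x=0$, Lemma \ref{criterion} applies with $\Phi=Y(t,\lambda)$, because $\beta^{[t]}\approx p$. By Lemma \ref{entire}, the column $\Psi=(\psi,\psi_x,\psi_{xx})^T$ at $x=0$ has the form $\tilde Y(t,k^3)\beta(k)$ with $\tilde Y$ entire. Moreover, $\tilde Y_t=V\tilde Y$ by Lemma \ref{dress}. Since $e^{-\theta}\Psi\approx p$, the entire matrix $N=\tilde YY^{-1}$ equals $P(I+O(k^{-1}))P^{-1}$. That is, $N_{ij}=\delta_{ij}+O(k^{i-j-1})$. By Liouville's theorem in the variable $\lambda=k^3$, the matrix $N$ is independent of $\lambda$ and lower triangular with unit diagonal.

Now consider the identity $VN=N_t+NV_0$. Its $(1,2)$ and $(2,3)$ entries give $N_{32}=N_{21}=0$. The $(2,2)$ entry gives $u(0,t)=\tilde u_0$, and then the $(1,1)$ entry gives $N_{31}=0$. Thus $V=V_0$ at $x=0$. The $(2,1)$ and $(3,2)$ entries yield $u_x=\tilde u_1$ and $v=\tilde v_0$. Since $v_x=u_t=d\tilde u_0/dt$, the $(3,1)$ entry yields $u_{xx}=\tilde u_2$.
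\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

Parts $(i)$ and $(ii)$ follow from \eqref{Pchar}, \eqref{uv}, and Lemmas \ref{dress} and \ref{traces}. To prove $(iii)$, fix $(x_0,t)\in\PP$. Let $W_N(x)$ be the space of solutions of \eqref{dbar} that are $O(k^{N-1})$ at infinity. By \eqref{expansion}, its elements have expansions in descending powers of $k$. The space $W_0=\ker(I-K)$ is finite-dimensional. A nonzero solution $\nu$ has a nonzero expansion, since otherwise all the functions $k^{3j}\nu$, $j\ge0$, would lie in $W_0$.

\emph{Step 1: a dimension count.} For $N\ge0$, let $\Pi_N$ be the space of polynomials of degree less than $N$. The operator
\[
\mathcal T_N(x):\Pi_N\oplus C_0\to C_0,\qquad (Q,\nu)\mapsto\nu-K(Q+\nu),
\]
is Fredholm of index $N$, and its kernel is $W_N(x)$. We claim that $\mathcal T_N(x_0)$ is onto when $N$ is a large multiple of $3$.

Let $S\subset\mathbb Z$ be the set of leading exponents of the nonzero solutions of polynomial growth at $x_0$. It is bounded below, $S+3\subset S$, and $\#\{s\in S:s<N\}=\dim W_N\ge N$ for all $N\geq0$. So $S$ meets every residue class modulo $3$. For $i=0,1,2$, let $s_i$ be the least element congruent to $i$, and choose a solution $\nu_i=e^{-\theta}\phi_i\beta$ with leading term $k^{s_i}$. Let $\Phi$ be the entire matrix with rows $\phi_i$. Since $\Theta$ is traceless,
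\[
\det\Phi(k^3)\det P(k)=\det\big(\nu_i(k_j)\big)=k^{s_0+s_1+s_2}\big(\det(\omega^{ij})+O(k^{-1})\big).
\]
As $\det P$ is a multiple of $k^3$, and a nonzero entire function cannot tend to $0$, we get $\sum s_i\ge3$. For a large multiple $N$ of $3$, it follows that
\[
\dim W_N=N-\tfrac13\Big(\sum s_i-3\Big)\le N.
\]
This proves the claim. Fix such an $N$.

\emph{Step 2: a Wronskian.} For $x$ near $x_0$, the space $W_N(x)$ has a basis depending smoothly on $x$, which we arrange in a column $\boldsymbol\nu$. There is also a smooth family $\nu_*(x)\in W_{N+1}(x)$ with leading term $k^N$. Denote the coefficients of $k^n$ in the expansions of $\boldsymbol\nu$ and $\nu_*$ by $c_n(x)\in\C^N$ and $d_n(x)\in\C$, and let $c=c_{N-1}$.

The entries of $(\partial_x+k)\boldsymbol\nu-c\,\nu_*$ lie in $W_N(x)$, so this column equals $A(x)\boldsymbol\nu$ with $A$ smooth. Replacing $\boldsymbol\nu$ by $G\boldsymbol\nu$, where $G$ is an invertible solution of $G_x=-GA$, we may assume $A=0$. Then
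\begin{equation}\label{rec}
\partial_xc_n+c_{n-1}=d_nc,\qquad n\le N-1.
\end{equation}
By induction, $c_{N-1-j}$ equals $(-1)^j\partial_x^jc$ plus a combination of lower derivatives of $c$ with scalar coefficients. Therefore
\[
\tau(x):=\det(c_{N-1},\dots,c_1,c_0)
\]
is, up to sign, the Wronskian of the entries of $c$. By \eqref{Pchar}, $(x,t)\in\PP$ exactly when $\tau(x)=0$.

The vectors $c_n(x_0)$ span $\C^N$, because no nonzero solution has zero expansion. So the vectors $\partial_x^jc(x_0)$, $j\ge0$, also span $\C^N$. In other words, the Taylor series at $x_0$ of the entries of $c$ are linearly independent. After a constant change of basis they have distinct orders of vanishing, and the leading coefficient of their Wronskian is then a nonzero multiple of a Vandermonde determinant. Thus $\tau$ vanishes at $x_0$ to a finite order $\ell\ge1$. In particular, $x_0$ is isolated in the compact set $\{x:(x,t)\in\PP\}$, which is therefore finite.

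\emph{Step 3: the pole.} Where $\tau\ne0$, Cramer's rule gives $\mu_1=\det(c_{N-1},\dots,c_1,c_{-1})/\tau$. Differentiating $\tau$ by means of \eqref{rec}, we find $\tau_x=d_{N-1}\tau-\mu_1\tau$. Hence
\[
u=\tfrac32\partial_x(\tau_x/\tau)-\tfrac32\partial_xd_{N-1}=-\frac{3\ell}{2(x-x_0)^2}+O(1).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{iffth} and Corollary \ref{cor}}

If \eqref{GR} holds, then $T_*>0$ by Theorem \ref{mainth}$(i)$. For $T'<T_*$, Theorem \ref{mainth}$(ii)$ provides a Schwartz class solution on $\R_+\times[0,T']$.

Conversely, let $\{u^\circ,v^\circ\}$ be a Schwartz class solution on $\R_+\times[0,T']$; we do not yet assume \eqref{GR}. Let $f(x,t,k)$, $g(x,t,k)$, and $X(x,t,\lambda)$ be defined as in Section 2 from $u^\circ(\cdot,t)$ and $v^\circ(\cdot,t)$. By \eqref{sys}, the time derivatives of $u^\circ,v^\circ$ also decay rapidly, so \eqref{volterra} can be differentiated in $t$. With $V$ evaluated on $u^\circ,v^\circ$, the function $w=f_t+k^2f-Vf$ solves the $x$-equation, by the compatibility of the Lax pair. Also $e^{-kx}w\to(k^2-\Lambda^2)p=0$ as $x\to\infty$. Hence $w=0$ by Lemma \ref{jost}$(a)$. The same argument applies to $g$, and at $x=0$ we obtain
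\begin{equation}\label{evol}
f(0,t,k)=f^{[t]}(k),\qquad g(0,t,k)=g^{[t]}(k),\qquad 0\le t\le T'.
\end{equation}
If $T'=T$, this and Lemma \ref{jost}$(b)$ prove \eqref{GR}.

Now assume \eqref{GR}, with any $T'\le T$. By \eqref{evol} and \eqref{rules}, $\beta^{[t]}$ is adapted to the Jost solutions at time $t$. Since $\beta^{[t]}\approx p$, Lemma \ref{xprop} at time $t$ shows that $\Phi=X(x,t,\lambda)Y(t,\lambda)$ satisfies the hypothesis of Lemma \ref{criterion}. So $\PP$ contains no point with $t\le T'$, and $T'<T_*$ because $\PP$ is compact. Moreover, $\psi$ solves the first equation in \eqref{lax} with the coefficients $u^\circ,v^\circ$. By Lemma \ref{dress} and \eqref{indep}, these coincide with the functions \eqref{recover}. This proves Theorem \ref{iffth}.

Under the hypothesis of Corollary \ref{cor}, formula \eqref{bdef} with $R=0$ gives $b=O(k^{i-1})$ as $k\to0$ in $\Omega_i$. Since $\det B=\det P$, it follows that $B$ is bounded and $B^{-1}=O(k^{-2})$ near the origin. So Lemma \ref{entire} holds for $R=0$, with the same proof. The problem with $R=0$ is therefore equivalent to the same integral equation, and the corollary follows. \qed

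\subsection{Proof of Proposition \ref{exampleprop}}

The example is a two-soliton solution with complex parameters; see \cite{BZ} for singularity formation in solutions of this type. We verify the global relation by a Darboux transformation.

Let $a=e^{i\pi/6}/\sqrt3$ and $\varphi=e^{\theta(a)}+4e^{-i\pi/3}e^{\theta(\omega a)}$. Since $\theta(\omega a)-\theta(a)=-x-it/\sqrt3$, a computation gives
\[
\varphi\bar\varphi_x-\varphi_x\bar\varphi=(\bar a-a)e^{x+t/3}\tau.
\]
Where $\tau\neq0$, let $\mathsf D$ be the monic second-order operator in $x$ that annihilates $\varphi$ and $\bar\varphi$. Its coefficient of $\partial_x$ is $-1-\tau_x/\tau$. Since $\varphi_{xxx}=a^3\varphi$ and $\varphi_t=\varphi_{xx}$, the operators $\mathsf D\partial_x^3$ and $\mathsf D_t+\mathsf D\partial_x^2$ also annihilate $\varphi$ and $\bar\varphi$. They therefore factor as $\mathsf L\mathsf D$ and $\mathsf A\mathsf D$, with $\mathsf L,\mathsf A$ monic of orders $3$ and $2$. The function
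\[
\psi=\frac{\mathsf De^{\theta}}{(k-a)(k-\bar a)}=e^\theta\Big(1-\frac{\tau_x}{\tau}k^{-1}+\cdots\Big)
\]
then satisfies $\mathsf L\psi=k^3\psi$ and $\psi_t=\mathsf A\psi$. Comparing powers of $k$ as in Lemma \ref{dress} shows that these are the equations \eqref{lax} for the stated $u$ and $v$. In particular, $u$ and $v$ solve \eqref{sys}. Note that $e^{-\theta}\psi$ is rational in $k$, and that $e^{-\theta}\Psi\to p$ as $x\to\infty$.

We have $\tau(x,0)>0$ and $\tau(0,t)=17+16\cos(t/\sqrt3)>0$, so the data are smooth for every $T$. For large $k$, the row $\Psi(k_1)\times\Psi(k_2)/(k_2-k_1)$ solves the adjoint equations along both axes. By Lemma \ref{jost}$(a)$, it equals $g(x,k)$ at $t=0$. Its value at $(0,T)$ is therefore $e^{-k^2T}g^{[T]}(k)$. Hence $g^{[T]}$ is rational in $k$, and \eqref{GR} holds.

Finally,
\[
\tau=(1-4e^{-x})^2+8e^{-x}\big(1+2\cos(t/\sqrt3)\big)
\]
is positive for $0\le t<2\pi/\sqrt3$. By the uniqueness in Theorem \ref{iffth}, any Schwartz class solution with these data equals $\{u,v\}$ for such $t$. But $u$ is unbounded near $(x,t)=(\log4,2\pi/\sqrt3)$. \qed

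\end{document}
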